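\documentclass[12pt]{article}
\usepackage{amssymb,fullpage,amsmath}

\newcommand{\ceil}[1]{\left\lceil #1 \right\rceil}
\newcommand{\floor}[1]{\left\lfloor #1 \right\rfloor}
\newcommand{\cF}{\mathcal F}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cA}{\mathcal A}
\newcommand{\F}{\mathbb F}

\def\qed{\hfill\rule{2mm}{2mm}\par\bigskip}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{theorema}{Theorem}
\newenvironment{proof}{\noindent{\it Proof.}}{\qed}

\begin{document}

\title{The $t$-tone chromatic number of trees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In a $t$-tone coloring, every vertex receives $t$ colors, and two vertices at distance $d$ have at most $d-1$ colors in common. Let $\tau_t(G)$ be the least number of colors in such a coloring of $G$. Cranston, Kim, and Kinnersley proved that $\tau_t(T)=\Theta(\sqrt\Delta)$ for fixed $t\ge2$ and trees $T$ of maximum degree $\Delta$. Bennett and Nichols found the leading constant and conjectured that $\tau_t(T)=\tau_t(K_{1,\Delta})$ once $\Delta$ is large. We prove this conjecture and extend it to planar graphs of girth greater than $15t$. For all $t\ge2$ and $\Delta\ge3$, we show that the largest value of $\tau_t(T)$ is within an absolute constant factor of $t\sqrt\Delta+t^2/(1+\log_\Delta t)$. We also prove that $\kappa$-degenerate graphs satisfy $\tau_t(G)\le\lceil 5t^2\sqrt{\kappa\Delta}\,\rceil$, which has the optimal order in both $\kappa$ and $\Delta$.
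\end{abstract}

\section{Introduction}

A proper coloring constrains only adjacent vertices, while a distance coloring treats all nearby pairs alike. Tone coloring lies between the two: each vertex gets a set of colors, and the permitted overlap between two sets grows with the distance between their vertices. The notion was suggested by Chartrand and first studied by Fonger, Goss, Phillips, and Segroves~\cite{FGPS} and by Bickle and Phillips~\cite{BP}.

Let $[k]=\{1,\ldots,k\}$, and let $d(u,v)$ be the distance from $u$ to $v$. The infinite $\Delta$-regular tree is denoted $T_\Delta$.

\begin{definition}\cite{FGPS,BP}
A {\em $t$-tone $k$-coloring} of $G$ gives each vertex $v$ a $t$-element set $f(v)\subseteq[k]$, its {\em label}, so that $|f(u)\cap f(v)|<d(u,v)$ whenever $u\ne v$. The least $k$ admitting such a coloring is $\tau_t(G)$. A {\em partial} coloring labels only some vertices, subject to the same condition with distances measured in $G$.
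\end{definition}

Stars give a basic lower bound. Let $t\ge2$. A {\em packing} is a family of $t$-sets, called {\em blocks}, no two of which share a pair. Let $D(n,t)$ be the largest size of a packing on $n$ points; counting pairs gives $D(n,t)\le n(n-1)/(t(t-1))$. A labeling of a star is a $t$-tone coloring exactly when the leaves receive distinct blocks of a packing on the colors missing from the center. Since $\tau_t$ is monotone under taking subgraphs, every graph $G$ of maximum degree $\Delta\ge1$ satisfies
\begin{equation}\label{star}
\tau_t(G)\ge\tau_t(K_{1,\Delta})=t+\min\{n: D(n,t)\ge\Delta\}>\sqrt{t(t-1)\Delta}.
\end{equation}

When $t=2$, all trees attain the first bound in~\eqref{star}~\cite{FGPS}; Cranston and LaFayette~\cite{CL} obtained the same value for planar graphs of large girth and maximum degree. For general $t$, Cranston, Kim, and Kinnersley~\cite{CKK} proved that trees satisfy $\tau_t(T)\le c(t)\sqrt{\Delta}$. Bennett and Nichols~\cite{BN} sharpened this to $(1+o(1))\sqrt{t(t-1)\Delta}$, for fixed $t$ and $\Delta\to\infty$, and they proposed an exact answer.

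\begin{conjecture}\cite{BN}\label{conj}
For each $t$, we have $\tau_t(T_\Delta)=\tau_t(K_{1,\Delta})$ for all sufficiently large $\Delta$.
\end{conjecture}

The conjecture leaves no room for waste. For infinitely many $\Delta$, it requires the labels around every vertex to form a Steiner system, and these systems must also respect the constraints at distances $3,\ldots,t$. In Section~\ref{large} we prove Conjecture~\ref{conj}, in a form that also allows long cycles. This is our main result.

\begin{theorema}\label{mainA}
For each $t\ge2$ there is a $\Delta_0$ with the following property. If $G$ is a tree or a planar graph of girth greater than $15t$, and $\Delta(G)=\Delta\ge\Delta_0$, then
$$\tau_t(G)=\tau_t(K_{1,\Delta})=t+\min\{n: D(n,t)\ge\Delta\}.$$
\end{theorema}

Wilson~\cite{W} showed that $D(n,t)=n(n-1)/(t(t-1))$ for all large $n\equiv1\pmod{t(t-1)}$, so the value in Theorem~\ref{mainA} is $\sqrt{t(t-1)\Delta}+O(1)$ for fixed $t$. With a suitable girth bound, the theorem holds in every proper minor-closed class.

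Some lower bound on $\Delta$ is necessary: a star never needs more than $t(\Delta+1)$ colors, whereas binary trees can need $\Omega(t^2/\log t)$ colors~\cite{CKK}. We do not compute $\Delta_0$. Instead, in Section~\ref{all} we give an explicit construction that determines the order of magnitude over the whole range of parameters.

\begin{theorema}
There are absolute constants $c_1,c_2>0$ such that, for all $t\ge2$ and $\Delta\ge3$,
$$c_1\left(t\sqrt\Delta+\frac{t^2}{1+\log_\Delta t}\right)\le\tau_t(T_\Delta)\le c_2\left(t\sqrt\Delta+\frac{t^2}{1+\log_\Delta t}\right).$$
\end{theorema}

We end that section with two results beyond trees. For $\kappa$-degenerate graphs, we replace the bound $\kappa t+\kappa t^2\Delta^{1-1/t}$ of~\cite{CKK} by $\lceil5t^2\sqrt{\kappa\Delta}\,\rceil$. For graphs of bounded degree, we lower the bound $O(t^2)$ of~\cite{CKK} to the optimal $O(t^2/\log t)$.

\section{Large Maximum Degree}\label{large}

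Throughout this section $t\ge2$ is fixed, $n$ is large, $k=n+t$, $D=D(n,t)$, and $h=\floor{t/2}$. Asymptotic notation refers to $n\to\infty$ and is uniform over the objects considered. We aim to color $T_D$ from $[k]$, one level at a time. The labels for a new level are found in two stages. A hypergraph matching supplies almost all of them. We then discard a small random portion and complete the packing at each parent, using blocks from a reserve that the first stage did not touch.

A graph is {\em divisible} if its degrees are multiples of $t-1$ and its number of edges is a multiple of $\binom t2$. A {\em decomposition} of a graph is a packing that covers exactly its edges. We record the constraints on a label as a family of forbidden sets.

\begin{definition}
A family $\cF$ of nonempty sets is {\em $m$-sparse} if, for every set $S$, at most $m$ elements $x\notin S$ satisfy $S\cup\{x\}\in\cF$. A set {\em avoids} $\cF$ if it contains no member of $\cF$.
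\end{definition}

We use two tools. The first is the theorem of Ehard, Glock, and Joos on pseudorandom matchings, restricted to $0/1$ weights.

\begin{theorem}\cite[Theorem 1.2]{EGJ}\label{egj}
Fix $r\ge2$, $\delta\in(0,1)$, and $c>0$, and let $\Lambda\to\infty$. Let $\cH$ be an $r$-uniform hypergraph with maximum degree $\Lambda$ and at most $\Lambda^c$ edges, in which any two vertices lie in at most $\Lambda^{1-\delta}$ edges. Given at most $\Lambda^c$ sets of edges, each of size at least $\Lambda^{1+\delta}$, some matching contains $(1+o(1))|E|/\Lambda$ edges from each given set $E$.
\end{theorem}

The second is the decomposition theorem of Glock, K\"uhn, Lo, and Osthus. A {\em complex} $K$ is a family of subsets of a vertex set $V$ that is closed under taking subsets. If $Y$ is a family of $q$-sets, then $K[Y]$ consists of the members of $K$ whose $q$-subsets all lie in $Y$. For a family $\cB$ of sets, $K_\cB$ is the complex on $V\setminus\bigcup\cB$ consisting of all $Q$ such that $Q\cup B\in K$ for every $B\in\cB$.

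\begin{definition}\cite[Section 4]{GKLO}\label{super}
A complex $K$ on $N$ vertices is an {\em $(\epsilon,\xi,q,r)$-complex} if there are a family $Y$ of $q$-sets and a number $\mu\ge\xi$ such that:
\begin{enumerate}
\item[(i)] each $r$-set in $K$ lies in $(\mu\pm\epsilon)N^{q-r}$ members of $K[Y]$ of size $q$;
\item[(ii)] each $r$-set in $K$ lies in at least $\xi N^{q}$ members of $K[Y]$ of size $q+r$;
\item[(iii)] either $K$ has no $r$-set, or there is a set $U$ of at least $\xi N$ vertices such that, for each $r$-set $e\subseteq U$, at least $\xi N^{q-r}$ sets $Q$ of $q-r$ vertices outside $e$ have the property that all $r$-subsets of $Q\cup e$ other than $e$ lie in $K$.
\end{enumerate}
We call $K$ an {\em $(\epsilon,\xi)$-supercomplex} if $K_\cB$ is an $(\epsilon,\xi,t-i,2-i)$-complex whenever $i\in\{0,1,2\}$ and $\cB$ is a family of $i$-sets in $K$ with $1\le|\cB|\le2^i$.
\end{definition}

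\begin{theorem}\cite[Lemma 4.4 and Theorem 4.7]{GKLO}\label{gklo}
For all $t\ge3$ and $\xi>0$, there exist $\epsilon,\xi'>0$ such that every $(\epsilon,\xi)$-supercomplex $K$ on $n$ vertices, with $n$ large, has these properties.
\begin{enumerate}
\item[(a)] It is a $(2n^{-1/3},\xi')$-supercomplex.
\item[(b)] If the graph formed by the pairs in $K$ is divisible, then that graph has a decomposition whose blocks all belong to $K$.
\end{enumerate}
\end{theorem}

Now we set up the reserve. Let $\sigma=t^{-5}$, and form a family $R$ by taking each $4$-subset of $[k]$ independently with probability $\sigma$. By the Chernoff bound, we may fix $R$ with the following property. Given any $a\le4\binom{t+1}3$ distinct triples, $(\sigma^a+o(1))n$ colors extend all of them to members of $R$, and $((1-\sigma)^a+o(1))n$ colors extend none of them to a member of $R$. A set of colors is {\em reserved} if all its $4$-subsets lie in $R$, and {\em ordinary} if none do. A reserved block and an ordinary block share at most three colors.

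Our first lemma carries out the second stage at a single parent. It is essential that $\gamma$ does not depend on $\rho$.

\begin{lemma}\label{complete}
For $t\ge3$, there is a $\gamma=\gamma(t)\in(0,1)$ such that the following holds for each fixed $\rho\in(0,1)$. Let $G$ be a divisible graph on an $n$-set $X\subseteq[k]$, and let $\cF$ be a $\gamma n$-sparse family of sets of size at least $3$. Let $M$ be a packing of cliques of $G$ such that the pairs of $X$ not covered by $M$ form a graph of maximum degree $o(n)$. Discard each block of $M$ independently with probability $\rho$, and let $H$ consist of the edges of $G$ not covered by the remaining blocks. With probability at least $1-\exp(-n^{1/3})$, the graph $H$ has a decomposition into reserved blocks that avoid $\cF$.
\end{lemma}
\begin{proof}
Let $K$ be the complex of reserved subsets of $X$ that avoid $\cF$. It contains all pairs of $X$. We first show that $K$ is a supercomplex, and then that $K[H]$ is likely to be one.

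Fix $i$ and $\cB$ as in Definition~\ref{super}, and let $r=2-i$. Suppose that $Q\in K_\cB$ and $|Q|=j\le t+1-2i$. A further vertex $x$ can be added to $Q$ exactly when two conditions hold. First, $x$ must extend every triple contained in some $Q\cup B$, with $B\in\cB$, to a member of $R$. The number $a_j$ of these triples depends only on $j$ and $\cB$, and it is at most $4\binom{t+1}3$. Second, $x$ must extend no subset of any $Q\cup B$ to a member of $\cF$; this excludes at most $2^{t+3}\gamma n$ vertices. Adding one vertex at a time, we see that for $1\le s\le t-i$, each $r$-set of $K_\cB$ lies in
$$\left(\frac{\sigma^{a_r+\cdots+a_{r+s-1}}}{s!}\pm c\gamma\right)n^s$$
members of $K_\cB$ of size $r+s$, where $c$ depends only on $t$. Choose $\xi=\xi(t)>0$ so that the fraction above is always at least $2\xi$. Take $\epsilon$ and $\xi'$ from Theorem~\ref{gklo}, and choose $\gamma$ with $c\gamma<\min\{\epsilon,\xi\}/2$. Conditions (i) and (ii) now hold with $Y$ the family of all $(t-i)$-sets. Condition (iii) holds because $K_\cB$ contains all $r$-sets of its vertices. Thus $K$ is an $(\epsilon,\xi)$-supercomplex, and hence a $(2n^{-1/3},\xi')$-supercomplex. For each $\cB$, fix $Y_\cB$ and $\mu_\cB$ witnessing the latter fact.

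Given disjoint sets $Q,Z\subseteq X$, call a pair in $Q\cup Z$ {\em required} if it meets $Q$. Say that $Q$ is {\em joined} to $Z$ if all required pairs are edges of $H$. Fix $Z$ with $|Z|\le8$ and a family $\mathcal Q$ of $s$-subsets of $X\setminus Z$, where $1\le s\le t$. We claim that, with probability $1-\exp(-\Omega(\sqrt n))$, the number of members of $\mathcal Q$ joined to $Z$ is
\begin{equation}\label{count}
\rho^{\binom s2+s|Z|}\,|\mathcal Q|\pm o(n^s).
\end{equation}
Only $o(n^s)$ sets $Q$ have a required pair not covered by $M$. If two required pairs lie in one block of $M$, then some point of $Q$ lies in the block through two other points of $Q\cup Z$; this happens for $O(n^{s-1})$ sets $Q$. For every other $Q$, the required pairs belong to $H$ independently with probability $\rho$. Thus~\eqref{count} gives the expectation. Each of the $O(n)$ blocks meeting $Z$ affects the count by $O(n^{s-1})$, and each of the $O(n^2)$ other blocks affects it by $O(n^{s-2})$. The squares of these bounds sum to $O(n^{2s-1})$, so McDiarmid's inequality, with deviation $n^{s-1/4}$, proves the claim.

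For each $\cB$ and each $r$-set $e$ of vertices of $K_\cB$, apply the claim with $Z=e\cup\bigcup\cB$ to three families: the $(t-2)$-sets $Q$ with $Q\cup e\in K_\cB[Y_\cB]$, the $(t-i)$-sets with the same property, and all $(t-2)$-subsets of $X\setminus Z$. There are polynomially many applications, so they all succeed with probability at least $1-\exp(-n^{1/3})$. In that case the three families give (i), (ii), and (iii), respectively, for $K[H]_\cB$, using the same $Y_\cB$ and taking $U$ to be the whole vertex set. In (i) the error is $o(1)$, and $\mu_\cB$ is multiplied by a power of $\rho$ that does not depend on $e$. Hence $K[H]$ is an $(o(1),\xi'')$-supercomplex for some $\xi''=\xi''(t,\rho)>0$. Since $H$ arises from $G$ by removing edge-disjoint copies of $K_t$, it is divisible, and Theorem~\ref{gklo}(b) applies.
\end{proof}

The next lemma treats many parents at once. In its application, two parents will lie in the same $j$-group when their children are within distance $2j$. The hypergraph in the first stage adapts that of Bennett and Nichols~\cite{BN}. The second stage forbids heavily used sets, a device familiar from iterative absorption~\cite{GKLO}.

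\begin{lemma}\label{simul}
Fix $C$, and let $n$ be large. Let $P$ be a nonempty set of size at most $n^t$. For each $j$ with $2\le j\le h$, let $P$ be partitioned into {\em $j$-groups} of size at most $D^{j-1}$. For each $p\in P$, let $G_p$ be a divisible graph on an $n$-set $X_p\subseteq[k]$ with minimum degree at least $n-C$, and let $\cF_p$ be a $C$-sparse family of sets of size at least $3$. Then the graphs $G_p$ have decompositions such that
\begin{enumerate}
\item[(a)] every block chosen for $p$ avoids $\cF_p$, and
\item[(b)] blocks chosen for distinct members of a $j$-group share fewer than $2j$ colors.
\end{enumerate}
\end{lemma}
\begin{proof}
When $t=2$, take the edges of $G_p$ as its blocks. So assume $t\ge3$. Regard the one-element subsets of $P$ as $1$-groups.

{\bf Stage 1.} A {\em candidate} for $p$ is an ordinary $t$-clique of $G_p$ that avoids $\cF_p$. Define a hypergraph $\cH$ whose vertices are the triples $(j,\Gamma,S)$, where $1\le j\le h$, the set $\Gamma$ is a $j$-group, and $S$ is a set of $2j$ colors. For each $p$ and each candidate $B$ for $p$, include an edge, named $(p,B)$, consisting of all $(j,\Gamma,S)$ with $p\in\Gamma$ and $S\subseteq B$. Every edge has size $\sum_{j=1}^h\binom t{2j}$.

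Let $\theta=(1-\sigma)^{\binom t4}$, so $\theta>1-1/t$. By the choice of $R$, an edge $e$ of $G_p$ lies in $(\theta+o(1))n^{t-2}/(t-2)!$ ordinary blocks. If such a block is not a candidate, then it contains a color outside $X_p$, a nonedge of $G_p$, or a member of $\cF_p$. In each case some point outside $e$ has only $O(1)$ possible values once the other points are known. Thus only $O(n^{t-3})$ blocks are lost, and $(1,\{p\},e)$ has degree $(\theta+o(1))n^{t-2}/(t-2)!$. For $j\ge2$, the degree of $(j,\Gamma,S)$ is at most
$$\left(\frac{n^2}{t(t-1)}\right)^{j-1}\frac{n^{t-2j}}{(t-2j)!}\le\left(\frac{(t-2)(t-3)}{t(t-1)}\right)^{j-1}\frac{n^{t-2}}{(t-2)!}\le\left(1-\frac2t\right)\frac{n^{t-2}}{(t-2)!}.$$
Hence the maximum degree $\Lambda$ is $\Theta(n^{t-2})$, and $(1,\{p\},e)$ has degree $(1-o(1))\Lambda$ whenever $e\in E(G_p)$.

If distinct vertices $(i,\Gamma,S)$ and $(j,\Gamma',S')$ with $i\le j$ lie in a common edge, then either $i<j$, or $i=j$, $\Gamma=\Gamma'$, and $S\ne S'$. Either way $|S\cup S'|\ge2i+1$, so they lie in at most $|\Gamma|n^{t-2i-1}\le n^{t-3}$ edges. Theorem~\ref{egj} therefore applies, with $\delta=1/t$, to any polynomial number of edge sets of size $\Omega(n\Lambda)$. We use two kinds of sets.
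\begin{itemize}
\item For $p\in P$ and $x\in X_p$, take the $(1+o(1))n\Lambda/(t-1)$ edges $(p,B)$ with $x\in B$.
\item For a group $\Gamma$ and a pair $e$, let $\Gamma_e=\{p\in\Gamma:e\in E(G_p)\}$. If $|\Gamma_e|\ge n$, take the $(1+o(1))|\Gamma_e|\Lambda$ edges $(p,B)$ with $p\in\Gamma_e$ and $e\subseteq B$.
\end{itemize}
Let $M_p$ be the set of blocks $B$ such that $(p,B)$ is in the resulting matching. Each $M_p$ is a packing, and these packings satisfy (a) and (b). By the sets of the first kind, $M_p$ covers all but $o(n)$ pairs at each point of $X_p$. By those of the second kind, for each $j$-group $\Gamma$ with $j\ge2$ and each pair $e$, at most $n+o(|\Gamma_e|)=o(n^{2j-2})$ members $p$ of $\Gamma_e$ have $e$ uncovered by $M_p$.

{\bf Stage 2.} Take $\gamma$ from Lemma~\ref{complete}, and let $\eta=\gamma/(2t^2)$ and $\rho=\eta^t$. Discard each block of each $M_p$ independently with probability $\rho$, and let $H_p$ be the uncovered part of $G_p$. By the previous paragraph and the Chernoff bound, with probability $1-o(1)$ we have
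\begin{equation}\label{pairs}
|\{p\in\Gamma:e\in E(H_p)\}|\le2\rho n^{2j-2}\le2(\eta n)^{2j-2}
\end{equation}
for all pairs $e$ and all $j$-groups $\Gamma$ with $j\ge2$.

We decompose the graphs $H_p$ in a fixed order, revealing $H_p$ only when its turn comes. Call the blocks of these decompositions {\em new}. For a $j$-group $\Gamma$ with $j\ge2$, the {\em load} of a set $S$ is the number of $p\in\Gamma$ for which a new block containing $S$ has been chosen so far. Say that $S$ is {\em saturated} in this $j$-group if $3\le|S|\le2j$ and its load is at least $(\eta n)^{2j-|S|}$. At the turn of $p$, let $\cF_p'$ consist of $\cF_p$ and all sets saturated in a group containing $p$. We decompose $H_p$ into reserved blocks avoiding $\cF'_p$, and we stop if this is impossible.

We claim that if~\eqref{pairs} holds, then each $\cF'_p$ that arises is $\gamma n$-sparse. In a $j$-group, every set $S$ with $2\le|S|\le2j$ has load at most $2(\eta n)^{2j-|S|}$. For pairs this follows from~\eqref{pairs}. For larger sets it holds because a turn raises the load by at most $1$, and the load of a saturated set never rises. Now suppose $2\le|S|<2j$. The loads of the sets $S\cup\{x\}$, with $x\notin S$, sum to at most $t$ times the load of $S$, so at most $2t\eta n$ of them are saturated. Summing over the at most $t/2$ values of $j$, and using $C+t^2\eta n\le\gamma n$, proves the claim.

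The family $\cF'_p$ is determined before $H_p$ is revealed. So, by Lemma~\ref{complete}, the probability that we stop at $p$ with $\cF'_p$ being $\gamma n$-sparse is at most $\exp(-n^{1/3})$. As $|P|\le n^t$, the process finishes with probability $1-o(1)$.

The surviving blocks of $M_p$ and the new blocks for $p$ decompose $G_p$ and satisfy (a). For (b), consider blocks chosen for distinct members of a $j$-group. Stage 1 handles the case where neither is new. If exactly one is new, then one is reserved and the other is ordinary, so they share at most $3<2j$ colors. If both are new, then every $2j$-subset of the earlier block was saturated when the later block was chosen.
\end{proof}

To apply Lemma~\ref{simul}, we need nearly complete graphs whose decompositions give maximum packings.

\begin{lemma}\label{leave}
Fix $C$, and let $n$ be large. For every packing $M$ with at most $C$ blocks on an $n$-set $X$, there is a divisible graph on $X$ that has $(D-|M|)\binom t2$ edges, has minimum degree $n-O(1)$, and contains no pair covered by $M$.
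\end{lemma}
\begin{proof}
The pairs missed by a maximum packing form a graph with $\binom n2-D\binom t2$ edges, in which all degrees are congruent to $n-1$ modulo $t-1$. By Wilson's theorem, some packing covers all pairs among at least $n-t(t-1)$ of the points, so this number of edges is $O(n)$. Among all graphs on $X$ with this many edges and these congruences, choose $L$ to minimize the sum of the squared degrees.

If $\deg x-\deg y\ge2(t-1)$, then $x$ has at least $t-1$ neighbors $z\ne y$ that are not adjacent to $y$. Replacing $xz$ by $yz$ for $t-1$ of them preserves the congruences and lowers the sum of squares. Thus degrees in $L$ differ by at most $t-1$, and $\Delta(L)=O(1)$. In particular, $L$ has an independent set of size $Ct$, so after permuting $X$ we may assume that $M$ covers no edge of $L$. From the complete graph on $X$, delete $E(L)$ and the pairs covered by $M$.
\end{proof}

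We now return to trees. A {\em ball} is the set of vertices within distance $r$ of a vertex $c$, for some integer $r\ge0$. Given a partial coloring $f$ and an uncolored vertex $v$, let $\cF(v)$ consist of all sets $S$ such that $S\subseteq f(w)$ and $|S|=d(v,w)$ for some colored $w$. A label may be used on $v$ exactly when it avoids $\cF(v)$.

\begin{lemma}\label{balls}
Suppose that the domain of a partial $t$-tone $k$-coloring of a tree is a union of at most $C$ balls. If $v$ is uncolored, then $\cF(v)$ is $Ct^2$-sparse. In particular, the coloring extends to $v$ when $n$ is large in terms of $t$ and $C$.
\end{lemma}
\begin{proof}
Fix a set $S$ of size $s-1$, where $1\le s\le t$, and fix one of the balls, with center $c$. Let $w$ be a vertex of this ball at distance $s$ from $v$. The path from $v$ to $w$ takes $a$ steps toward $c$ and then $b=s-a$ steps away from $c$. Since $w$ is in the ball and $v$ is not, $b<a$. Two such vertices with the same value of $a$ are within distance $2b\le s-1$, so their labels cannot both contain $S$. Hence at most $Ct$ colored vertices at distance $s$ from $v$ have labels containing $S$, and each accounts for at most $t$ sets $S\cup\{x\}$.

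To label $v$, pick its colors one at a time. At each step, at most $t+2^tCt^2$ colors are unavailable.
\end{proof}

These lemmas yield a precoloring extension theorem.

\begin{theorem}\label{extend}
Fix $t\ge2$ and $C\ge1$, and let $n$ be large. Every partial $t$-tone $(n+t)$-coloring of $T_{D(n,t)}$ whose domain is a nonempty union of at most $C$ balls extends to the whole tree.
\end{theorem}
\begin{proof}
Let one of the balls have center $c$ and radius $r$, and root the tree at $c$. It suffices to color the rest of level $r+1$: the domain is then again a union of at most $C$ balls, and we may repeat.

At most $C$ vertices of level $r+1$ have the center of a ball among their descendants. Use Lemma~\ref{balls} to color those that are still uncolored, one at a time, regarding each as a new ball of radius $0$. There are now at most $2C$ balls.

Let $P$ be the set of vertices on level $r$ that still have an uncolored child, and let $v$ be an uncolored child of $p\in P$. No descendant of $v$ is colored, since a ball containing one would also contain $v$. Hence $d(v,w)=d(p,w)+1$ for every colored $w$, and $\cF(v)$ depends only on $p$. Its members of size $1$ come from $f(p)$, and its members of size $2$ come from the colored neighbors of $p$. Let $\cF_p$ consist of its remaining members; this family is $2Ct^2$-sparse by Lemma~\ref{balls}.

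A ball containing two neighbors of $p$ contains all of them, so $p$ has at most $2C$ colored neighbors. Their labels form a packing on $X_p=[k]\setminus f(p)$. Let $G_p$ be the graph that Lemma~\ref{leave} gives for this packing. Any decomposition of $G_p$ has exactly one block for each uncolored child of $p$. If its blocks avoid $\cF_p$, then we may assign them to these children in any order, with no conflict among them or with a previously colored vertex.

It remains to handle children of different parents. For $1\le j\le h$, the relation $d(p,p')\le2j-2$ is an equivalence relation on $P$, and its classes have size at most $D^{j-1}$. Call these classes the $j$-groups. Children of parents in different $h$-groups are at distance at least $2h+2>t$, so they cannot conflict. Apply Lemma~\ref{simul} to each $h$-group. If two newly colored vertices are at distance $2j$ with $2\le j\le h$, then their parents are distinct members of a $j$-group, so they share fewer than $2j$ colors.
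\end{proof}

Given a large $\Delta$, take the least $n$ with $D(n,t)\ge\Delta$, and apply Theorem~\ref{extend} to a single colored vertex. This gives $\tau_t(T_\Delta)\le n+t=\tau_t(K_{1,\Delta})$ and proves Conjecture~\ref{conj}. Using two balls, we can also close long cycles. An {\em $\ell$-thread} of a graph is a path with $\ell$ internal vertices, all of degree $2$ in that graph.

\begin{theorem}\label{threads}
For each $t\ge2$ there is a $\Delta_0$ with the following property. Let $G$ be a finite graph in which every nonempty subgraph has a vertex of degree at most $1$ or a $3t$-thread. If $\Delta(G)=\Delta\ge\Delta_0$, then $\tau_t(G)=\tau_t(K_{1,\Delta})$.
\end{theorem}
\begin{proof}
Take the least $n$ with $D=D(n,t)\ge\Delta$. For a subgraph $H$ of $G$, form a $D$-regular graph $H^+$ by joining each vertex $v$ to the roots of $D-\deg_H v$ new infinite $(D-1)$-ary trees. Call a labeling by $t$-subsets of $[k]$ {\em strong} if, for $1\le s\le t$, the ends of every nonbacktracking walk of length $s$ share fewer than $s$ colors. A strong labeling of $G^+$ restricts to a $t$-tone coloring of $G$. So by~\eqref{star}, it suffices to show that every $H^+$ has one. We use induction on $|V(H)|$, starting from the empty graph.

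If $v$ has degree $1$ in $H$, then $H^+\cong(H-v)^+$. If $v$ is isolated, then $H^+$ is the disjoint union of $(H-v)^+$ and $T_D$, and Theorem~\ref{extend} colors the latter. Otherwise $H$ has a $3t$-thread, say with ends $x$ and $y$. Delete its internal vertices to get $H_0$, and let $f_0$ be a strong labeling of $H_0^+$. Let $A$ be the subtree of $H^+$ formed by these internal vertices and the trees attached to them, and let $J=H^+-V(A)$. Then $H_0^+$ consists of $J$, one extra tree attached at $x$, and one attached at $y$.

Add $x$ and $y$ to $A$ as leaves, and attach new trees at these leaves to obtain a copy $T$ of $T_D$. In $T$ we have $d(x,y)=3t+1$. Choose a covering map $\varphi_x$ from $T$ to a component of $H_0^+$ (that is, a homomorphism that is bijective on each neighborhood) that sends $x$ to $x$ and sends the neighbor of $x$ in $A$ to the root of the extra tree at $x$. Choose $\varphi_y$ likewise. Covering maps send paths to nonbacktracking walks, so $f_0\circ\varphi_x$ and $f_0\circ\varphi_y$ are $t$-tone colorings of $T$. Use them on the balls of radius $t$ about $x$ and $y$, respectively. These balls are at distance $t+1$, so we have a partial coloring, and Theorem~\ref{extend} extends it to $T$.

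Label $A$ by this extension and $J$ by $f_0$. Walks inside $A$ cause no conflict. A walk of length at most $t$ that meets $J$ stays in the subgraph formed by $J$ and the parts of $A$ in the two balls. This subgraph, together with its labels, is isomorphic to a subgraph of $H_0^+$. Thus the labeling is strong.
\end{proof}

Trees clearly satisfy the hypothesis of Theorem~\ref{threads}. The rest of Theorem~\ref{mainA} follows from a standard argument for finding threads (compare~\cite{GGH}).

\begin{corollary}
For each proper minor-closed class there is a constant $g$ such that every graph $G$ in the class with girth greater than $3gt$ and maximum degree $\Delta\ge\Delta_0(t)$ satisfies $\tau_t(G)=\tau_t(K_{1,\Delta})$. For planar graphs we may take $g=5$.
\end{corollary}
\begin{proof}
Thomassen~\cite{T} showed that minimum degree at least $3$ and sufficiently large girth force any given complete minor. So there is a $g\ge3$ such that every graph in the class with minimum degree at least $3$ has a cycle of length at most $g$. For planar graphs, Euler's formula gives $g=5$.

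Suppose that a subgraph of $G$ has minimum degree at least $2$ and no $3t$-thread. By the girth bound, none of its components is a cycle. Suppressing its vertices of degree $2$ gives a minor with minimum degree at least $3$, each edge of which represents at most $3t$ edges of $G$. This minor has girth greater than $g$, a contradiction. Hence Theorem~\ref{threads} applies.
\end{proof}

\section{Arbitrary Maximum Degree}\label{all}

We now let $t$ and $\Delta$ vary freely. As in a Reed--Solomon code, we will bound the overlap of two labels by counting roots of a polynomial. The polynomials come from products of $2\times2$ matrices along paths, in the spirit of Morgenstern's construction of Ramanujan graphs~\cite{M}. Let $\Pi$ denote the set of $q+1$ one-dimensional subspaces of $\F_q^2$.

\begin{lemma}\label{words}
Let $q$ be an odd prime power, and let $T$ be a tree with $\Delta(T)\le q(q-1)$. There are functions $w_{v,z}:\F_q\to\Pi$, for $v\in V(T)$ and $z\in\Pi$, such that
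\begin{enumerate}
\item[(a)] if $y\ne z$, then $w_{v,y}$ and $w_{v,z}$ agree nowhere;
\item[(b)] if $u\ne v$, then $w_{u,y}$ and $w_{v,z}$ agree in at most $d(u,v)$ places, and in at most $d(u,v)-1$ places when $y=z$.
\end{enumerate}
\end{lemma}
\begin{proof}
Fix a nonsquare $\nu\in\F_q$, and let
$$\cA=\left\{\begin{pmatrix}\alpha&\beta\\ \beta'&-\alpha\end{pmatrix}:\alpha,\beta,\beta'\in\F_q,\ \alpha^2+\beta\beta'=\nu\right\}.$$
Then $|\cA|=q(q-1)$, and $\cA$ is closed under negation. For $A\in\cA$ and $x\in\F_q$, the product $(xI+A)(xI-A)=(x^2-\nu)I$ is a nonzero scalar matrix. Thus $xI+A$ and $xI-A$ induce mutually inverse permutations of $\Pi$.

Root $T$. Working outward, assign a matrix $A_{uv}\in\cA$ to each ordered pair of adjacent vertices, so that $A_{vu}=-A_{uv}$ and the matrices $A_{uv}$ are distinct for each fixed $u$. Let $M_v(x)$ be the product, from left to right, of the matrices $xI+A_{uu'}$ over the steps $uu'$ of the path from the root to $v$. Put $w_{v,z}(x)=M_v(x)z$. Since $M_v(x)$ is invertible, (a) holds.

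For (b), let $A_1,\ldots,A_s$ be the matrices along the path from $u$ to $v$, so $s=d(u,v)$ and $A_{i+1}\ne-A_i$. Represent $y$ and $z$ by nonzero vectors. The two functions agree at $x$ exactly when $x$ is a root of
$$g(x)=\det\big(y,\ (xI+A_1)\cdots(xI+A_s)z\big).$$
This polynomial has degree at most $s$, and the coefficient of $x^s$ is $\det(y,z)$. It therefore suffices to show that $g$ is not the zero polynomial.

Choose $\omega\in\F_{q^2}$ with $\omega^2=\nu$. Each $A\in\cA$ has eigenvalues $\pm\omega$; let $E_A$ be its $\omega$-eigenline in $\F_{q^2}^2$. Its other eigenline is $E_{-A}$, which is the Galois conjugate of $E_A$, so $E_A$ determines $A$. Since $\omega\notin\F_q$, no $E_A$ contains a nonzero vector of $\F_q^2$. The matrix $\omega I+A$ has image $E_A$ and kernel $E_{-A}$. Now $z\notin E_{-A_s}$ and $E_{A_{i+1}}\ne E_{-A_i}$ for each $i$, so $(\omega I+A_1)\cdots(\omega I+A_s)z$ is a nonzero vector of $E_{A_1}$. As $y\notin E_{A_1}$, we get $g(\omega)\ne0$.
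\end{proof}

\begin{theorem}\label{explicit}
If $q\ge t$ is an odd prime power and $T$ is a tree with $\Delta(T)\le q(q-1)$, then $\tau_t(T)\le t(q+1)$.
\end{theorem}
\begin{proof}
Fix $z\in\Pi$ and distinct $x_1,\ldots,x_t\in\F_q$. Using $[t]\times\Pi$ as the set of colors, give $v$ the label $\{(j,w_{v,z}(x_j)):j\in[t]\}$. By Lemma~\ref{words}(b), this is a $t$-tone coloring.
\end{proof}

With~\eqref{star} and the Prime Number Theorem, this shows that $\tau_t(T)=(1+o(1))t\sqrt{\Delta(T)}$ as $t\to\infty$, uniformly over all trees with $\Delta(T)\ge t^2$. When the degree is much smaller than $t$, we do better by first merging vertices into clusters. Our clusters are the usual ones for showing that trees have asymptotic dimension at most $1$.

\begin{theorem}
For all $t\ge2$ and $\Delta\ge3$, we have $\tau_t(T_\Delta)=\Theta\big(t\sqrt\Delta+t^2/(1+\log_\Delta t)\big)$, where the implied constants are absolute.
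\end{theorem}
\begin{proof}
Let $\lambda=\log_\Delta t$, and root $T_\Delta$. By~\eqref{star}, $\tau_t(T_\Delta)\ge t\sqrt{\Delta/2}$. For the other term of the lower bound we adapt an argument from~\cite{CKK}. Let $r=\ceil{\log_{\Delta-1}t}\le1+2\lambda$, and choose $t$ vertices on level $r$. In a $t$-tone $k$-coloring, any two of them share fewer than $2r$ colors. If color $i$ appears on $m_i$ of them, then $\sum m_i=t^2$ and $\sum m_i^2\le2rt^2$. The Cauchy--Schwarz inequality gives $k\ge t^2/(2r)\ge t^2/(2+4\lambda)$.

For the upper bound, Theorem~\ref{explicit} and Bertrand's postulate give $\tau_t(T_\Delta)=O(t\sqrt\Delta+t^2)$, which suffices when $\lambda<8$. So assume $\lambda\ge8$, and let $b=\floor{\lambda/8}$ and $a=2b$. Then $b\le\Delta^{2a}\le\sqrt t$. Choose a prime $q$ with $t/b\le q\le2t/b$; note that $q\ge\sqrt t\ge\Delta^{2a}$.

{\em Layer} $i$ consists of levels $ia,\ldots,ia+a-1$. Layer $0$ is a single {\em cluster}. For $i\ge1$, two vertices of layer $i$ lie in the same cluster if they have the same ancestor on level $(i-1)a$. Each cluster has at most $\Delta^{2a}\le q$ vertices. Identifying each cluster to a point gives a rooted tree $T^*$, in which the children of a cluster $Z$ correspond to the vertices on the top level of $Z$. Thus $\Delta(T^*)\le q+1\le q(q-1)$.

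We claim that if the clusters of $u$ and $v$ are at distance $s\ge2$ in $T^*$, then $d(u,v)>(s-1)a$. Let $Z$ be one of the $s-1$ clusters between them. One of the two vertices, say $u$, lies below $Z$, and so descends from a vertex $p$ on the top level of $Z$. The descendants of $p$ outside $Z$ all lie in one branch of $T^*-Z$, so $v$ does not descend from $p$. Hence the path from $u$ to $v$ climbs to $p$ and contains at least $a$ vertices of $Z$. This proves the claim.

Apply Lemma~\ref{words} to $T^*$. Choose $x_1,\ldots,x_t\in\F_q$ with no value used more than $b$ times. Choose $z_v\in\Pi$ for each vertex $v$, using distinct elements within each cluster. If $v$ lies in cluster $Z$ of layer $i$, give it the label
$$\{(i\bmod2,\ j,\ w_{Z,z_v}(x_j)):j\in[t]\}.$$
Two vertices in the same cluster, or in layers of opposite parity, have disjoint labels. Any other two vertices $u$ and $v$ lie in clusters at some distance $s\ge2$, and they share at most $bs\le a(s-1)<d(u,v)$ colors. The number of colors is $2t(q+1)=O(t^2/\lambda)$.
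\end{proof}

We next show that growth of order $\sqrt\Delta$ needs only bounded degeneracy. Recall that a graph is {\em $\kappa$-degenerate} if every nonempty subgraph has minimum degree at most $\kappa$. The way we count paths follows the treatment of graph powers by Agnarsson and Halld\'orsson~\cite{AH}. We will use the fact that a uniformly random $t$-subset of a $k$-set shares at least $s$ elements with a given $t$-set with probability at most
\begin{equation}\label{prob}
\binom ts\left(\frac tk\right)^s\le\frac{(t^2/k)^s}{s!}.
\end{equation}

\begin{theorem}
Let $t\ge2$ and $1\le\kappa\le\Delta$. Every finite $\kappa$-degenerate graph $G$ with $\Delta(G)\le\Delta$ satisfies $\tau_t(G)\le\lceil5t^2\sqrt{\kappa\Delta}\,\rceil$, and some such graph satisfies $\tau_t(G)\ge\frac12\sqrt{t(t-1)\kappa\Delta}$.
\end{theorem}
\begin{proof}
Let $k=\lceil5t^2\sqrt{\kappa\Delta}\,\rceil$, and orient $G$ with all outdegrees at most $\kappa$. Give each pair of vertices at distance $s\le t$ the weight $(t^2/k)^s/s!$, and give all other pairs weight $0$. A shortest path joining such a pair follows at least half of its edges forward when it is traversed from a suitable end; charge the weight to that end. From a given vertex, at most $2^s(\kappa\Delta)^{s/2}$ walks of length $s$ have at least $s/2$ forward steps. So each vertex is charged at most
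$$\sum_{s\ge1}\frac{(2t^2\sqrt{\kappa\Delta}/k)^s}{s!}\le e^{2/5}-1<\frac12.$$
Hence every nonempty vertex set contains a vertex whose total weight to the rest of the set is less than $1$. We can therefore order $V(G)$ so that each vertex has total weight less than $1$ to its predecessors. Color in this order. By~\eqref{prob}, a random label is valid with positive probability at every step.

For the lower bound, it suffices to find $\kappa\Delta/4$ vertices that are pairwise at distance $2$, since their labels form a packing. When $\kappa\le2$, use a star. Otherwise, choose a prime $q$ with $\kappa/2\le q\le\kappa-1$. In the incidence graph of a projective plane of order $q$, replace each point by $\floor{\Delta/(q+1)}$ copies with the same neighbors. Each copy has degree $q+1\le\kappa$ and each line has degree at most $\Delta$, so this bipartite graph is $\kappa$-degenerate. The copies are pairwise at distance $2$, and there are at least $(q^2+q+1)\Delta/(2q+2)\ge\kappa\Delta/4$ of them.
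\end{proof}

Finally, for fixed $\Delta\ge3$, the largest value of $\tau_t$ over all graphs of maximum degree $\Delta$ was placed between $\Omega(t^2/\log t)$ and $O(t^2)$ in~\cite{CKK}. A small change to the greedy argument given there shows that the lower bound has the correct order.

\begin{proposition}
For fixed $\Delta\ge2$, every finite graph $G$ with $\Delta(G)\le\Delta$ satisfies $\tau_t(G)=O(t^2/\log t)$ as $t\to\infty$.
\end{proposition}
\begin{proof}
Assume $t\ge\Delta^2$, and let $a=\floor{\frac12\log_\Delta t}$ and $m=\ceil{6\Delta t^2/a}$. Color the vertices in any order, using $m+\floor{2t^{3/2}}$ colors. At most $2\Delta^a\le2\sqrt t$ vertices lie within distance $a$ of the current vertex, so some $m$ colors appear on none of them. Choose a random label from these $m$ colors. By~\eqref{prob} and the bound $s!\ge(s/e)^s$, the probability of a conflict is at most
$$\sum_{s>a}\frac{(\Delta t^2/m)^s}{s!}\le\sum_{s>a}\left(\frac{ea}{6s}\right)^s\le\sum_{s\ge2}2^{-s}<1.$$
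Thus a valid label always exists.
\end{proof}

\end{document}
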